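\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\indeg}{in}
\DeclareMathOperator{\outdeg}{out}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Tin}{\bT_\nu^{\mathrm{in}}}
\newcommand{\Tout}{\bT_\nu^{\mathrm{out}}}

\title[Maximal degree isomorphisms]{A short proof of the maximal degree
isomorphisms for $\nu$-Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dermenjian proved that the elements of maximal out-degree in the $m$-Tamari
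lattice form a copy of the $(m-1)$-Tamari lattice, while those of maximal
in-degree form a copy of the greedy $(m-1)$-Tamari poset. We give a short,
self-contained proof which uses only the moves that define the two orders.
It applies unchanged to every path $\nu=NE^{m_1}\cdots NE^{m_n}$ with all
$m_i\geq 1$. For arbitrary $\nu$, an involution exchanging in-degree and
out-degree shows that both maximal degrees equal the size of the largest
staircase above $\nu$.
\end{abstract}

\maketitle

\section{Introduction}

The Tamari lattice \cite{Tam} was extended to $m$-Dyck paths by Bergeron and
Pr\'eville-Ratelle \cite{BP}, and to the paths above an arbitrary lattice path
$\nu$ by Pr\'eville-Ratelle and Viennot \cite{PV}. In each case one goes up by
exchanging an east step with the shortest Dyck factor that follows it. Using
the longest such factor gives the greedy order, which appears for ordinary
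Dyck paths in \cite[Section 7.2]{Cha} and in general in \cite{Der}. Its
intervals have since been studied in \cite{BC} and \cite{BF}. We recall both
orders in Section~\ref{sec:orders}.

Dermenjian \cite{Der} showed that restricting the $m$-Tamari lattice to its
elements of maximal out-degree gives the $(m-1)$-Tamari lattice, and that
restricting it to its elements of maximal in-degree gives the greedy order on
$(m-1)$-Dyck paths. The second statement is the harder one, and we know of no
proof other than the original. That proof passes to ordinary Dyck paths of
height $mn$ and invokes the description of the Tamari order by a distance
function from \cite{BFP}. It then establishes a description of the greedy
order by two distance functions, and follows both functions through an
algorithm with $n$ stages.

In this article we keep the bijections of \cite{Der} but need no description
of either order beyond its definition. There are two ingredients. First, a
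chain of Tamari moves can be rearranged so that it treats the rows from bottom
to top. Second, in a fixed row, a greedy move amounts to repeating the Tamari
move until the in-degree is maximal again. We compute the maximal degrees in
Section~\ref{sec:subposets}, where one involution replaces the algorithms used
for this purpose in \cite{Der}. We prove the two isomorphisms in
Section~\ref{sec:iso}, for a class of paths $\nu$ which contains every
$(NE^m)^n$ with $m\geq 1$. The citations below give credit and context; no
proof depends on them.

\section{Tamari orders}\label{sec:orders}

We first put the definitions of \cite{PV} and \cite{Der} in the language of
weighted words.

\subsection{\texorpdfstring{$\nu$}{nu}-Dyck paths}

Fix a lattice path $\nu$ with north steps $N$ and east steps $E$. The set
$\cD_\nu$ of \emph{$\nu$-Dyck paths} consists of the paths with the same
endpoints as $\nu$ which never go below it. Putting an extra north step in
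front of $\nu$ and of all these paths affects nothing below except the
numbering of the rows. We therefore assume that
\[
  \nu=NE^{m_1}NE^{m_2}\cdots NE^{m_n},\qquad n\geq 1,\quad m_i\geq 0 .
\]
We call $\nu$ \emph{positive} if all $m_i\geq 1$, and in that case we set
\[
  \nu^-=NE^{m_1-1}NE^{m_2-1}\cdots NE^{m_n-1}.
\]
The \emph{$m$-Dyck paths of height $n$} are the case $m_1=\dots=m_n=m$.

Give weight $m_i$ to the $i$-th north step of a path and weight $-1$ to each
east step. From now on the steps of a word carry their weights with them. The
\emph{level} of a point is the total weight of the steps before it; this is
its horizontal distance to $\nu$. A word, possibly empty, is \emph{balanced}
if it has weight $0$ and no prefix of negative weight. Thus $\cD_\nu$ is the
set of balanced words whose north steps have weights $m_1,\dots,m_n$ in this
order. An \emph{excursion} is a nonempty balanced word whose nonempty proper
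prefixes all have positive weight.

Let $D$ be balanced, and let $r_i=r_i^D$ be the starting point of its $i$-th
north step. The path ends at level $0$, and it can only drop below a level by
taking an east step from that level. Hence, among the factors of $D$ which
start at $r_i$,
\begin{itemize}
\item exactly one is an excursion, the \emph{$i$-th excursion of $D$};
\item exactly one is balanced and not followed by a north step, the
  \emph{$i$-th block of $D$}.
\end{itemize}
These are the shortest and the longest nonempty balanced factors starting at
$r_i$. They end at the touch point and the hit point of \cite{Der},
respectively. If $D$ is nonempty, then exactly one of its excursions is a
suffix, namely the one starting at the last point of level $0$ before the end.

We will use the classical decomposition of a path into subtrees; see
\cite[Section 11.3]{Lot}, and \cite{CG} for varying weights.

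\begin{lemma}\label{lem:dec}
The balanced words which begin with a north step of weight $m$ are the words
\begin{equation}\label{eq:dec}
  D=N\,B_0\,E\,B_1\,E\cdots E\,B_m
\end{equation}
with $B_0,\dots,B_m$ balanced, and this expression is unique. The first
excursion of $D$ is the part before $B_m$. The other excursions of $D$ are
those of $B_0,\dots,B_m$.
\end{lemma}

\begin{proof}
Any word \eqref{eq:dec} is balanced, and its $m$ displayed east steps are the
first steps to end at the levels $m-1,\dots,0$. Conversely, cutting a balanced
word at these steps gives \eqref{eq:dec}. The first return to level $0$ is
just before $B_m$, and each north step of $B_k$ starts an excursion inside
$B_k$.
\end{proof}

\subsection{The Tamari and greedy orders}

Let $D\in\cD_\nu$ and suppose that an east step precedes $r_i$. Write
$D=dEtf=dEhg$, where $t$ is the $i$-th excursion and $h$ is the $i$-th block.
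The \emph{Tamari move} and the \emph{greedy move} with index $i$ are
\[
  \tau_iD=d\,t\,E\,f\qquad\text{and}\qquad\gamma_iD=d\,h\,E\,g .
\]
They are undefined if no east step precedes $r_i$. Each fixes the path up to
and including its $(i-1)$-th north step, moves $r_i$ one unit west, and moves
no $r_j$ east. In particular, no chain of moves returns to its starting path.
Write $D\leq_TD'$ (respectively $D\leq_GD'$) if a chain of Tamari
(respectively greedy) moves leads from $D$ to $D'$. This defines the
\emph{$\nu$-Tamari lattice} $\bT_\nu=(\cD_\nu,\leq_T)$ and the \emph{greedy
poset} $\bG_\nu=(\cD_\nu,\leq_G)$.

\begin{example}
For $D=\nu=NENENE$, the second excursion is $NE$ and the second block is
$NENE$. So $\tau_2D=NNEENE$ and $\gamma_2D=NNENEE$.
\end{example}

\subsection{Reordering Tamari moves}

The next lemma comes from the familiar squares and pentagons of the Tamari
lattice, as in the coherence theorem of \cite{Mac}. Biane and Fang
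\cite[Section 3.1]{BF} reorder chains in the same way in the greedy order on
ordinary Dyck paths.

\begin{lemma}\label{lem:first}
Let $D<_TD'$, and let $i$ be the least index with $r_i^D\neq r_i^{D'}$. Then
$\tau_iD$ is defined and $\tau_iD\leq_TD'$.
\end{lemma}

\begin{proof}
We claim that if $i<j$ and $\tau_i\tau_jC$ is defined for a path $C$, then
\begin{equation}\label{eq:swap}
  \tau_i\tau_jC=\tau_j\tau_iC\qquad\text{or}\qquad
  \tau_i\tau_jC=\tau_j^2\tau_iC .
\end{equation}
Since $\tau_j$ fixes $C$ up to its $i$-th north step, we can write $C=dEtf$
with $t$ the $i$-th excursion. The move $\tau_j$ exchanges an east step $x$ of
$tf$ with the excursion $t'$ that follows it.
\begin{itemize}
\item If $x$ lies in $f$, then $\tau_j$ changes only $f$, and the two moves
  commute.
\item If $x$ lies in $t$ and is not its last step, then $t'$ starts, and hence
  stays, strictly above the level of $r_i$. So $t'$ lies inside $t$, and
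  $\tau_j$ replaces $t$ by another excursion. Again the two moves commute.
\item If $x$ is the last step of $t$, write $t=uE$ and $f=t'g$. The $i$-th
  excursion of $\tau_jC=dE\,ut'E\,g$ is $ut'E$, so
  \[
    \tau_i\tau_jC=d\,u\,t'EE\,g=\tau_j^2(d\,u\,EE\,t'g)=\tau_j^2\tau_iC .
  \]
\end{itemize}
This proves the claim. Now take a chain of moves from $D$ to $D'$. If $k$ is
the least index it uses, then it fixes $r_1,\dots,r_{k-1}$ and moves $r_k$
west, so $k=i$. All moves before the first $\tau_i$ thus have larger index,
and \eqref{eq:swap} lets us bring this $\tau_i$ to the start of the chain, one
place at a time.
\end{proof}

\begin{remark}
This also recovers the standard fact that the Tamari moves are the cover
relations of $\bT_\nu$. If $D'=\tau_iD$, the proof turns any chain from $D$ to
$D'$ into one which is at least as long and which reaches $D'$ after one move.
Both chains must then have length one.
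\end{remark}

\subsection{Subposets of the Tamari lattice}

The \emph{out-degree} $\outdeg(D)$ and the \emph{in-degree} $\indeg(D)$ are
the numbers of upper and lower covers of $D$ in $\bT_\nu$. A cover relation
determines its index, as the first $i$ for which $r_i$ changes. Moreover, if
$dtEf$ is balanced and $t$ is an excursion, then $dEtf$ is balanced, because
$dE$ has the same weight as $dtE$. Therefore
\begin{align}
  \outdeg(D)&=\text{the number of factors $EN$ in $D$},\label{eq:out}\\
  \indeg(D)&=\text{the number of excursions of $D$ followed by an east
  step}.\label{eq:in}
\end{align}
We write $\Tout$ and $\Tin$ for the subposets of $\bT_\nu$ induced on the
paths of maximal out-degree and of maximal in-degree.

\section{Two subposets of \texorpdfstring{$\nu$}{nu}-Tamari lattices}
\label{sec:subposets}

In this section we find the maximal degrees for every $\nu$, and the paths
which attain them when $\nu$ is positive. The isomorphisms will use only
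Lemmas~\ref{lem:out} and~\ref{lem:in}.

\subsection{Out-degree}

A \emph{staircase of size $k$} is a path $N^a(EN)^kE^b$. Let $\sigma_\nu$ be
the largest size of a staircase in $\cD_\nu$. The following argument is
essentially that of \cite{Der}.

\begin{proposition}\label{prop:maxout}
For every $\nu$, the maximal out-degree in $\bT_\nu$ is $\sigma_\nu$.
\end{proposition}

\begin{proof}
By \eqref{eq:out}, a staircase of size $k$ has out-degree $k$. Conversely, let
$\outdeg(D)=k$ and $1\leq\ell\leq k$. The north step in the $\ell$-th factor
$EN$ of $D$ has at least $\ell$ east steps before it and at least $k-\ell$
north steps after it. So the $(n-k+\ell)$-th north step of $D$ has at least
$\ell$ east steps before it. This says that the staircase of size $k$ with the
same endpoints lies weakly above $D$, and so $k\leq\sigma_\nu$.
\end{proof}

\begin{lemma}\label{lem:out}
Let $\nu$ be positive. A $\nu$-Dyck path lies in $\Tout$ if and only if it has
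no factor $NN$.
\end{lemma}

\begin{proof}
Every $D\in\cD_\nu$ begins with $N$. By \eqref{eq:out} we get
$\outdeg(D)\leq n-1$, with equality exactly when $D$ has no factor $NN$. The
path $\nu$ has none.
\end{proof}

\subsection{In-degree}

The maximal in-degree can be read off from the maximal out-degree.

\begin{proposition}\label{prop:inv}
For every $\nu$ there is an involution $\iota$ of $\cD_\nu$ such that
$\outdeg(\iota(D))=\indeg(D)$. In particular, the maximal in-degree in
$\bT_\nu$ is $\sigma_\nu$.
\end{proposition}

\begin{proof}
Write a nonempty balanced word $D$ as in \eqref{eq:dec}, and let $S$ be the
set of positions $k$ with $B_k$ nonempty. For $k\in S$, the first step of
$B_k$ is preceded by an east step exactly when $k\neq0$, and the excursion
which ends $B_k$ is followed by one exactly when $k\neq m$. The first
excursion of $D$ is never followed by an east step. So \eqref{eq:out} and
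\eqref{eq:in} give
\[
  \outdeg(D)=|S\setminus\{0\}|+\sum_{k\in S}\outdeg(B_k),\qquad
  \indeg(D)=|S\setminus\{m\}|+\sum_{k\in S}\indeg(B_k).
\]
Define $\iota$ recursively, fixing the empty word. To form $\iota(D)$, put the
words $\iota(B_k)$, $k\in S$, into the positions $\{m-k:k\in S\}$ of
\eqref{eq:dec}, \emph{keeping their left-to-right order}, and leave the other
positions empty. By induction, $\iota$ preserves the sequence of weights of
the north steps, is an involution, and exchanges the two expressions above.
The last assertion now follows from Proposition~\ref{prop:maxout}.
\end{proof}

Consider a balanced word whose north steps all have positive weight. Each of
its excursions ends with an east step, which we call a \emph{closing step}.
Whether a step is closing depends only on the part of the word up to that
step. We call the word \emph{tight} if no closing step is followed by a north
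step.

\begin{lemma}\label{lem:in}
Let $\nu$ be positive. A $\nu$-Dyck path lies in $\Tin$ if and only if it is
tight.
\end{lemma}

\begin{proof}
Exactly one of the $n$ excursions of $D\in\cD_\nu$ is a suffix. By
\eqref{eq:in} we get $\indeg(D)\leq n-1$, with equality exactly when $D$ is
tight. The path $N^nE^{m_1+\dots+m_n}$ is tight.
\end{proof}

\section{Isomorphisms}\label{sec:iso}

Each of the two isomorphisms erases one east step for every north step. The
first erases the step just after it, and the second erases the step which
closes its excursion. For $\nu=(NE^m)^n$ we have $\nu^-=(NE^{m-1})^n$, and
Theorems~\ref{thm:out} and~\ref{thm:in} become the two main theorems of
\cite{Der}.

\subsection{The out-degree poset}

Let $\psi$ be the substitution which replaces each north step, of weight $w$
say, by a north step of weight $w+1$ followed by an east step. Its inverse
moves each $r_i$ west by $i-1$ units, and is the map $\varphi$ of \cite{Der}.

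\begin{theorem}\label{thm:out}
If $\nu$ is positive, then $\psi\colon\bT_{\nu^-}\to\Tout$ is a poset
isomorphism.
\end{theorem}

\begin{proof}
The substitution keeps the levels of the old points, and each new point is one
level above its successor. So $\psi(P)$ is balanced if and only if $P$ is, and
$\psi$ sends excursions to excursions. As every $\nu$-Dyck path ends with $E$,
Lemma~\ref{lem:out} shows that $\psi$ is a bijection from $\cD_{\nu^-}$ onto
$\Tout$.

Let $P\in\cD_{\nu^-}$ and $2\leq i\leq n$. If $\tau_iP$ is defined, then
$\tau_i\psi(P)=\psi(\tau_iP)$, so $\psi$ preserves the order. Otherwise the
$(i-1)$-th and $i$-th north steps of $\psi(P)$ are separated by a single east
step, and $\tau_i\psi(P)$ contains $NN$. A move $dEtf\mapsto dtEf$ in
$\bT_\nu$ never destroys a factor $NN$, since $t$ ends with $E$. Hence every
chain of moves from $\psi(P)$ to $\psi(P')$ is the image of a chain from $P$
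to $P'$.
\end{proof}

\subsection{The in-degree poset}

For a tight word $D$, let $\phi(D)$ be the word obtained by erasing all
closing steps and lowering the weight of each north step by one.

\begin{example}\label{ex:slide}
Let $\nu=(NE^2)^3$ and write $e$ for a closing step. The table shows a tight
path $D$ and the paths $\tau_3^kD$. The third excursion is bracketed on the
left, and the third block on the right.
\[
\begin{array}{c|l|l}
k&\tau_3^kD&\phi(\tau_3^kD)\\\hline
0&NNEeE\,[NEe]\,e&NNEE\,[NE]\\
1&NNEe\,[NEe]\,Ee&\text{(not tight)}\\
2&NNE\,[NEe]\,eEe&NNE\,[NE]\,E\\
3&NN\,[NEe]\,EeEe&NN\,[NE]\,EE
\end{array}
\]
The paths on the right are $\phi(D)$, $\gamma_3\phi(D)$ and
$\gamma_3^2\phi(D)$.
\end{example}

\begin{lemma}\label{lem:bij}
The map $\phi$ is a bijection from tight words to balanced words. The $i$-th
block of $\phi(D)$ is what remains of the $i$-th excursion of $D$.
\end{lemma}

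\begin{proof}
We use induction on the number of north steps, the empty word being fixed. By
Lemma~\ref{lem:dec}, a word \eqref{eq:dec} with $m\geq1$ is tight if and only
if $B_m$ is empty and $B_0,\dots,B_{m-1}$ are tight. Of its displayed east
steps, only the last is closing. Hence
\[
  \phi(N\,B_0\,E\cdots E\,B_{m-1}\,E)=N\,\phi(B_0)\,E\cdots E\,\phi(B_{m-1}).
\]
The right side is the decomposition \eqref{eq:dec} for a first step of weight
$m-1$. Since that decomposition exists and is unique, $\phi$ is a bijection.

The first excursion of $D$ is all of $D$, and the first block of $\phi(D)$ is
all of $\phi(D)$. No $\phi(B_k)$ is followed by a north step, so its blocks
are blocks of $\phi(D)$. The second assertion follows by induction.
\end{proof}

\begin{theorem}\label{thm:in}
If $\nu$ is positive, then $\phi\colon\Tin\to\bG_{\nu^-}$ is a poset
isomorphism.
\end{theorem}

By Lemmas~\ref{lem:in} and~\ref{lem:bij}, the map in the theorem is a
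bijection. Both directions of the comparison of orders come from the next
lemma, which says that Example~\ref{ex:slide} is typical.

\begin{lemma}\label{lem:slide}
Let $D\in\cD_\nu$ be tight and let $2\leq i\leq n$. Below, $k,\ell\geq0$ range
over the values for which the paths are defined.
\begin{enumerate}
\item The path $\tau_i^kD$ is tight if and only if the step before its $i$-th
  north step is not closing.
\item The images under $\phi$ of the tight paths $\tau_i^kD$ are exactly the
  paths $\gamma_i^\ell\phi(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=uE^ptf$, where $u$ ends with the $(i-1)$-th north step and $t$ is the
$i$-th excursion. Then
\[
  \tau_i^kD=u\,E^{p-k}\,t\,E^k\,f\qquad(0\leq k\leq p).
\]
All these paths arise by inserting $t$ into the balanced word $uE^pf$. An
excursion of $uE^pf$ is either left intact, or receives $t$ at an interior
point and remains an excursion with the same last step. So in each of these
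paths the closing steps are the same: those of $t$ and those of $uE^pf$.

As $D$ is tight, $f$ does not begin with $N$. Hence the moves do not change
which step precedes any north step other than the $i$-th. This proves (1).

Let $\bar u$, $E^q$, $\bar t$ and $\bar f$ be what remains of $u$, $E^p$, $t$
and $f$ in $\phi(D)$. By Lemma~\ref{lem:bij}, $\bar t$ is the $i$-th block of
$\phi(D)$. After a move $\gamma_i$ it is followed by an east step, so it is
still the $i$-th block. Thus
\[
  \gamma_i^\ell\phi(D)=\bar u\,E^{q-\ell}\,\bar t\,E^\ell\,\bar f
  \qquad(0\leq\ell\leq q).
\]
By (1), the insertion of $t$ gives a tight path exactly when $t$ is placed
just after $u$, or just after one of the $q$ non-closing steps of $E^p$.
Erasing the closing steps from these $q+1$ paths gives the $q+1$ paths in the
last display. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:in}]
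Let $D,D'\in\cD_\nu$ be tight.

\smallskip\noindent\emph{From $\bG_{\nu^-}$ to $\Tin$.}
If $\phi(D')=\gamma_i\phi(D)$, then $D'=\tau_i^kD$ for some $k$, by
Lemma~\ref{lem:slide}(2) and the injectivity of $\phi$. So $D\leq_TD'$. As the
greedy moves generate $\leq_G$, the map $\phi^{-1}$ preserves the order.

\smallskip\noindent\emph{From $\Tin$ to $\bG_{\nu^-}$.}
Suppose that $D<_TD'$, and let $i$ be the least index with
$r_i^D\neq r_i^{D'}$. Apply Lemma~\ref{lem:first} repeatedly, until $r_i$
reaches $r_i^{D'}$. We obtain a path $C=\tau_i^kD$ with $D<_TC\leq_TD'$ which
agrees with $D'$ up to and including the $i$-th north step. The step before
this north step is not closing in $D'$, so it is not closing in $C$. By
Lemma~\ref{lem:slide}, $C$ is tight and $\phi(D)\leq_G\phi(C)$. Induction on
the size of the interval $[D,D']$ gives $\phi(C)\leq_G\phi(D')$, and therefore
$\phi(D)\leq_G\phi(D')$.
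\end{proof}

\begin{remark}
In \cite{Der} the map $\phi$ is defined by moving $r_i$ west by the number of
indices $j$ whose hit point lies strictly west of $r_i$. This is the same map.
In a tight path the hit points are the endpoints of the $n$ closing steps, and
none is followed by a north step. So that number counts the closing steps
before $r_i$.
\end{remark}

\subsection{Arbitrary \texorpdfstring{$\nu$}{nu}}

Every path which begins with a north step equals $\nu^-$ for some positive
$\nu$. Theorem~\ref{thm:in} therefore realises every greedy poset as a maximal
in-degree subposet. For paths which are not positive, \cite[Section 4.3]{Der}
gives examples where $\Tin$ is not in bijection with $\cD_{\nu'}$ for any
$\nu'$ weakly above $\nu$. The following equality, conjectured in the same
section, holds without restriction.

\begin{corollary}
For every $\nu$, the posets $\Tin$ and $\Tout$ have the same number of
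elements.
\end{corollary}

\begin{proof}
The involution of Proposition~\ref{prop:inv} exchanges their underlying sets.
\end{proof}

We do not claim the equidistribution of the two degrees as new. It also
follows from \cite[Theorem 2]{PV}, which states that $\bT_\nu$ is dual to the
Tamari lattice of the path obtained by reversing $\nu$ and exchanging $N$ with
$E$, since this operation on paths preserves the number of factors $EN$.

\end{document}
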